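\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\lev}{\mathfrak s}
\newcommand{\rad}{\mathfrak r}
\newcommand{\nil}{\mathfrak n}
\newcommand{\GG}{\mathfrak G}
\newcommand{\NN}{\mathfrak N}
\newcommand{\DD}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Paste}{Paste}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

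\title{Gray and cartesian Lie $n$-algebras\\ versus bounded homotopy algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khudaverdyan, Mandal and Poncin showed that their categorically defined Lie 3-algebras correspond to the 3-term Lie infinity algebras that satisfy two vanishing conditions. Using the Gray tensor product instead of the cartesian product, we define Lie $n$-algebras for every $n$ and prove that they correspond to all $n$-term Lie infinity algebras. For the cartesian notion and $n\ge3$ this fails even up to quasi-isomorphism. We determine exactly which Lie infinity algebras the cartesian notion reaches, both in general and in finite dimension. In particular, a 3-term Lie infinity algebra is quasi-isomorphic to a Lie 3-algebra in the original sense if and only if its bracket vanishes on $H_1\times H_1$.
\end{abstract}

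\section{Introduction}

\subsection{General background}

The Jacobi identity can be relaxed in two directions. On a chain complex one may impose it up to coherent homotopies, which leads to Lie infinity algebras \cite{LS93}. On a linear higher category one may replace it by coherent cells, which leads to categorified Lie algebras. Baez and Crans \cite{BC04} proved that the two procedures agree at the first stage: Lie 2-algebras are equivalent to 2-term Lie infinity algebras. Roytenberg \cite{Roy07} extended this to weakly antisymmetric brackets.

The next stage was treated by Khudaverdyan, Mandal and Poncin \cite{KMP11}, in a paper that also forms Section~3 of the thesis \cite{Khu13}. Their Lie 3-algebras are linear 2-categories with a bracket functor, a Jacobiator and an Identiator. Their main theorem identifies these with the 3-term Lie infinity algebras in which $\ell_2$ vanishes on $V_1\times V_1$ and $\ell_3$ vanishes in total degree~1. They also point out that the cartesian product of linear categories does not match their tensor product.

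In later work a Lie $n$-algebra is usually an $n$-term Lie infinity algebra by convention. Dehling's weak Lie 3-algebras \cite{Deh17}, too, are defined on complexes, by operadic means. To our knowledge two questions have remained unanswered. Is there a categorical definition that yields all $n$-term Lie infinity algebras, for all $n$? And how much does the definition of \cite{KMP11} miss up to quasi-isomorphism? We answer both.

\subsection{Structure and main results}

Section~\ref{s:cells} describes two kinds of multilinear cells on a linear higher category. \emph{Gray cells} are defined on Gray tensor products. \emph{Cartesian cells} are the special case used in \cite{BC04,KMP11}. In Section~\ref{s:def} we define Gray and cartesian Lie $n$-algebras for all $n$, with coherence cells that continue the Baez--Crans octagon.

In Section~\ref{s:corr} we prove that \emph{Gray Lie $n$-algebras are in 1-to-1 correspondence with all $n$-term Lie infinity algebras}, and we single out the cartesian ones (Theorem~\ref{t:A}). The theorem of \cite{KMP11} is the cartesian case for $n=3$. We also show that the boundaries of the coherence cells are essentially forced.

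Section~\ref{s:equiv} deals with the second question. \emph{An $n$-term Lie infinity algebra is quasi-isomorphic to a cartesian Lie $n$-algebra if and only if, in some minimal model, all brackets with two arguments of positive degree vanish} (Theorem~\ref{t:B}). The Jacobiator and all higher cells can then be made trivial as well. A finite-dimensional cartesian model exists exactly when one further condition holds along a Levi subalgebra of $H_0$ (Theorem~\ref{t:C}). For $n=3$, the condition of \cite{KMP11} on $\ell_3$ disappears, the condition on $\ell_2$ is needed only in homology, and finite dimension can always be preserved (Corollary~\ref{c:three}). Section~\ref{s:disc} shows that new obstructions appear at $n=4$.

Several of our tools are known. The relation between the Gray tensor product and the tensor product of complexes is developed in \cite{Ste04,Str04,AM20}. Theorem~\ref{t:A} rests on it, and its proof is short once the definitions are in place. Theorem~\ref{t:B} is a Lie algebra counterpart of the question of which homotopy types are modelled by strict $\omega$-groupoids; for the simply connected case see \cite{Ara13}. Its proof uses representations up to homotopy and their semidirect products \cite{LM95,AC12,SZ11}. For $n=2$ it reduces to the classical realization of a 3-cocycle by a crossed module, and our construction extends that of Wagemann \cite{Wag06}. Theorem~\ref{t:C} builds on Hochschild's effaceable cohomology classes \cite{Hoc54}.

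\section{Higher linear categories and multilinear cells}\label{s:cells}

The ground field $K$ has characteristic zero. Higher categories and their functors are strict. An $m$-category is viewed as an $\omega$-category with only identities above dimension $m$. In a composite $a\circ_pb$ the cell $a$ comes first. We write $s_p,t_p$ for the $p$-dimensional source and target, and $\DD_j$ for the free $\omega$-category on one $j$-cell.

\subsection{Linear categories}

A linear $\omega$-category $L$ is an $\omega$-category internal to vector spaces. It is determined by the chain complex $V=\NN(L)$ with $V_0=L_0$, $V_m=\ker s\subset L_m$ and $d=t$. More precisely \cite[Section~2]{KMP11}, $L$ is identified with the category $\GG(V)$ that has $L_m=V_0\oplus\dots\oplus V_m$, identities $1_v=(v,0)$, and
\begin{equation}\label{e:G}
\begin{gathered}
s(v_0,\dots,v_m)=(v_0,\dots,v_{m-1}),\qquad t(v_0,\dots,v_m)=(v_0,\dots,v_{m-1}+dv_m),\\
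v\circ_pw=(v_0,\dots,v_p,v_{p+1}+w_{p+1},\dots,v_m+w_m).
\end{gathered}
\end{equation}
Linear $(n-1)$-categories correspond to $n$-term complexes $V_0\oplus\dots\oplus V_{n-1}$. The \emph{arrow part} of a cell $a=(v_0,\dots,v_m)$ is $\vec a=v_m$. For $m\ge1$ we have $a=1_{sa}+\vec a$ and $ta=sa+d\vec a$.

Let $a_1,\dots,a_r$ be $m$-cells, $m\geq1$, and let $b$ be an $(m-1)$-cell. There are unique $(m-1)$-cells $b_i$ for which the composite
\begin{equation}\label{e:paste}
\Paste_b(a_1,\dots,a_r):=(a_1+1_{b_1})\circ_{m-1}\dots\circ_{m-1}(a_r+1_{b_r})
\end{equation}
is defined and has source $b$. The same padding by identities is used in \cite{BC04,KMP11}. The composite equals $1_b+\sum\vec a_i$, so the order of the factors is irrelevant.

For any $\omega$-category $A$, let $\lambda A$ be its linearization. The space $(\lambda A)_m$ is generated by symbols $[a]$, $a\in A_m$, subject to $[a\circ_pb]=[a]+[b]$, and $d[a]=[ta]-[sa]$. Identities have class zero.

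\begin{lem}\label{l:adj}
Functors $F:A\to\GG(V)$ correspond naturally to chain maps $\phi:\lambda A\to V$, where $\phi[a]$ is the arrow part of $Fa$.
\end{lem}

\begin{proof}
By \eqref{e:G}, arrow parts add under composition, and $d\vec a$ is the difference of the arrow parts of $ta$ and $sa$. So $\phi$ is a chain map. Compatibility with sources forces $Fa=(\phi[s_0a],\dots,\phi[s_{m-1}a],\phi[a])$ for $a\in A_m$. Conversely, by \eqref{e:G} this formula defines a functor for every chain map $\phi$.
\end{proof}

\subsection{Gray cells}

We use the following facts about the Gray tensor product $\otimes$ of $\omega$-categories; see \cite[Appendix~A]{AM20} and \cite[Sections~1 and~2]{AL20}.
\begin{itemize}
\item It is a biclosed monoidal structure whose unit is the terminal object $\DD_0$. The $j$-cells of the internal hom $\Hom_{\rm oplax}(A,B)$ are the functors $\DD_j\otimes A\to B$.
\item An $i$-cell $a$ of $A$ and a $j$-cell $b$ of $B$ give an $(i+j)$-cell $a\otimes b$ of $A\otimes B$.
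\item The functor $\lambda$ is monoidal: $\lambda(A\otimes B)\cong\lambda A\otimes\lambda B$, with $[a\otimes b]\mapsto[a]\otimes[b]$.
\end{itemize}
Since the unit is terminal, there is a canonical functor $A\otimes B\to A\times B$.

\begin{defi}
Let $L$ be a linear $(n-1)$-category. A \emph{$k$-linear Gray $j$-cell} on $L$ is a functor $\Phi:\DD_j\otimes L^{\otimes k}\to L$ such that, for each cell $u$ of $\DD_j$, the arrow part of $\Phi(u\otimes a_1\otimes\dots\otimes a_k)$ is linear in each $a_i$ (of fixed dimension). It is \emph{cartesian} if it factors through $\DD_j\times L^{\times k}$.
\end{defi}

A Gray 0-cell is functorial in each variable separately. The two ways of moving two variables along 1-cells are related by a 2-cell, and need not be equal. A Gray 1-cell is a transformation whose naturality squares are filled by cells. These cells are invertible, since $L$ is a groupoid.

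Let $\End_k(V)$ be the complex of maps $V^{\otimes k}\to V$ of positive degree and of chain maps of degree 0. Its differential is $\partial\phi=d\phi-(-1)^{|\phi|}\phi d$.

\begin{prop}\label{p:gray}
The $k$-linear Gray cells on $L=\GG(V)$ form a subcategory $\cE_k(L)$ of $\Hom_{\rm oplax}(L^{\otimes k},L)$, and $\cE_k(L)\cong\GG(\End_k(V))$. In particular, $\cE_k(L)$ is a linear $(n-1)$-category.
\end{prop}

\begin{proof}
By Lemma~\ref{l:adj}, functors $X\otimes L^{\otimes k}\to L$ are chain maps $\lambda X\otimes(\lambda L)^{\otimes k}\to V$. Equivalently, they are chain maps $\lambda X\to W$, where $W$ is the nonnegative truncation of $\Hom((\lambda L)^{\otimes k},V)$. Lemma~\ref{l:adj} and the Yoneda lemma give $\Hom_{\rm oplax}(L^{\otimes k},L)\cong\GG(W)$. The surjective chain map $\lambda L\to V$, $[a]\mapsto\vec a$, embeds $\End_k(V)$ in $W$. A map defined on $(\lambda L)_m$ is linear in the cell $a$ if and only if it factors through this surjection, because $a=1_{sa}+\vec a$ and $[1_{sa}]=0$. Hence the multilinear cells are those whose components lie in $\End_k(V)$.
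\end{proof}

Gray cells can be substituted into each other. Let $I\subset\{1,\dots,k\}$ have $q$ elements, let $\Phi$ be an $i$-cell of $\cE_{k-q+1}(L)$, and let $\Psi$ be a $j$-cell of $\cE_q(L)$. Feed the variables indexed by $I$ into $\Psi$. Put the result in slot $\min I$ of $\Phi$, and the remaining variables in the other slots, in their natural order. A functor from a Gray tensor product to a linear category is a chain map on a tensor product of complexes, so its factors can be permuted. We thus get a functor $\DD_i\otimes\DD_j\otimes L^{\otimes k}\to L$. Its restriction to the top cell of $\DD_i\otimes\DD_j$ is an $(i+j)$-cell $\Phi\circ_I\Psi$ of $\cE_k(L)$. The arrow part of this cell is the corresponding composite $\vec\Phi\circ_I\vec\Psi$ of multilinear maps, with Koszul signs.

\subsection{Cartesian cells}

\begin{lem}\label{l:prod}
The canonical map $\lambda A_1\otimes\dots\otimes\lambda A_r\to\lambda(A_1\times\dots\times A_r)$ is onto. Its kernel is the subcomplex $R$ generated by the tensors with at least two factors of positive degree.
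\end{lem}

\begin{proof}
By induction it suffices to treat two factors $A,B$. Call the map $\kappa$. If $a$ and $b$ have dimensions $p,q>0$, then $\kappa([a]\otimes[b])$ comes by naturality from $\lambda(\DD_p\times\DD_q)_{p+q}=0$. So $\kappa$ kills $R$. If $y$ is an object, then $\kappa([a]\otimes[y])=[(a,1_y)]$, where $1_y$ is an iterated identity, and symmetrically in the other factor.

Define $\nu:\lambda(A\times B)\to(\lambda A\otimes\lambda B)/R$ by $\nu[(x,y)]=[x]\otimes[y]$ on objects and by
\begin{equation}\label{e:nu}
\nu[(a,b)]=[a]\otimes[s_0b]+[t_0a]\otimes[b]
\end{equation}
on $m$-cells, $m\ge1$. We check additivity on a composite of $(a,b)$ and $(a',b')$. For $m=1$ the defect is $d[a']\otimes[b]-[a']\otimes d[b]=d([a']\otimes[b])\in R$. For $m\ge2$ and any 1-cell $f$, the element $[a]\otimes d[f]=\pm\bigl(d([a]\otimes[f])-d[a]\otimes[f]\bigr)$ lies in $R$. Thus $[a]\otimes[y]$ depends only on the connected component of $y$, and similarly for $[x]\otimes[b]$. Additivity follows.

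The map $\nu$ commutes with $d$: for $m=1$ the sum telescopes, and for $m\geq2$ the operators $s,t$ do not change $s_0,t_0$. Clearly $\nu\kappa$ is the quotient map. Finally $\kappa\nu=\mathrm{id}$, since $(a,b)=(a,1_{s_0b})\circ_0(1_{t_0a},b)$.
\end{proof}

Call a multilinear map on $V$ \emph{thin} in either of two cases:
\begin{itemize}
\item it has degree 0 and vanishes whenever two arguments have positive degree;
\item it has positive degree and vanishes whenever one argument has positive degree.
\end{itemize}
Lemmas~\ref{l:adj} and~\ref{l:prod}, applied to $\DD_j\times L^{\times k}$, give the following.

\begin{prop}\label{p:cart}
A cell of $\cE_k(L)$ is cartesian if and only if its arrow part and the arrow parts of all its iterated sources and targets are thin.
\end{prop}

The factorization through $\DD_j\times L^{\times k}$ is unique, and by \eqref{e:nu} it is multilinear in the ordinary sense. So the cartesian cells of dimension $0,1,2$ are the multilinear functors, natural transformations and modifications of \cite{KMP11}.

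\section{Homotopy Lie algebras and categorified Lie algebras}\label{s:def}

An \emph{$n$-term Lie infinity algebra} is a graded space $V=V_0\oplus\dots\oplus V_{n-1}$ with graded antisymmetric $k$-linear maps $\ell_k$ of degree $k-2$, $k\ge1$, such that for all $k$
\[
\sum_{i+j=k+1}\ \sum_{\sigma\in\mathrm{Sh}(i,k-i)}\chi(\sigma)(-1)^{i(j-1)}\,\ell_j\bigl(\ell_i(v_{\sigma_1},\dots,v_{\sigma_i}),v_{\sigma_{i+1}},\dots,v_{\sigma_k}\bigr)=0 .
\]
Here $\chi(\sigma)$ is the signature times the Koszul sign. The first identity says that $d=\ell_1$ is a differential. For $k\ge2$ the terms containing $\ell_1$ add up to $\partial\ell_k$. In the other terms, use antisymmetry to move the inner bracket to the slot of its first variable. The $k$-th identity becomes
\begin{equation}\label{e:Linf}
\partial\ell_k=\sum_I\epsilon_I\;\ell_{k-|I|+1}\circ_I\ell_{|I|},\qquad
\epsilon_I=(-1)^{\min I+|I|(k-|I|)}\sign(\sigma_I).
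\end{equation}
Here and below, $I$ runs over the subsets of $\{1,\dots,k\}$ with $2\le|I|\le k-1$, and $\sigma_I$ is the shuffle that lists $I$ first.

\begin{defi}\label{d:main}
A \emph{Gray Lie $n$-algebra} is a linear $(n-1)$-category $L$ with a $k$-linear Gray $(k-2)$-cell $J_k$ for each $k\ge2$. The arrow parts of the $J_k$ are required to be graded antisymmetric. Write $[-,-]=J_2$ and $J_I=J_{k-|I|+1}\circ_IJ_{|I|}$. For $k\geq3$ we require that $J_k$ have source $S_k$ and target $T_k$, where
\[
S_3=J_{\{1,2\}}=[[x,y],z],\qquad T_3=J_{\{1,3\}}+J_{\{2,3\}}=[[x,z],y]+[x,[y,z]],
\]
and, for $k\ge4$,
\[
S_k=\Paste_{B_k}(J_I:\epsilon_I=-1),\qquad T_k=\Paste_{B_k}(J_I:\epsilon_I=+1).
\]
The $(k-4)$-cell $B_k$ is the 0-cell $[\dots[[x_1,x_2],x_3],\dots,x_k]$, or an iterated identity of it.

The algebra is \emph{cartesian} if all $J_k$ are cartesian. It is \emph{strict} if moreover all $J_k$ with $k\ge3$ are identities.
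\end{defi}

Since $\cE_k(L)$ is an $(n-1)$-category, only $J_2,\dots,J_{n+1}$ are data. The cell $J_{n+2}$ is an identity, so its existence is the \emph{coherence law} $S_{n+2}=T_{n+2}$. For $k>n+2$ there is no condition. Replacing $B_k$ by another cell built from $J_2,\dots,J_{k-1}$ only adds an identity cell to $J_k$.

\begin{ex}\label{x:oct}
The cell $J=J_3$ is the Jacobiator. For $k=4$, both pastings start at $[[[x,y],z],u]$, and the signs \eqref{e:Linf} distribute the ten factors as follows:
\begin{align*}
S_4&:\quad J_{[x,y],z,u},\quad [J_{x,y,u},z],\quad J_{x,[y,u],z},\quad J_{[x,u],y,z},\quad J_{x,y,[z,u]};\\
T_4&:\quad [J_{x,y,z},u],\quad J_{[x,z],y,u},\quad J_{x,[y,z],u},\quad [J_{x,z,u},y],\quad [x,J_{y,z,u}].
\end{align*}
These are the two sides of the Baez--Crans octagon, called $\varepsilon$ and $\eta$ in \cite{KMP11}. For $n=2$ the coherence law is therefore the Jacobiator identity of \cite{BC04}. For $n=3$, in the cartesian case, $J_4$ is the inverse of the Identiator of \cite{KMP11}.
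\end{ex}

\section{Lie $n$-algebras in comparison with $n$-term Lie infinity algebras}\label{s:corr}

\begin{thm}\label{t:A}
Let $n\ge1$, let $L$ be a linear $(n-1)$-category, and let $V=\NN(L)$.
\begin{enumerate}[(a)]
\item Taking arrow parts, $\ell_k=\vec J_k$, is a bijection from the Gray Lie $n$-algebra structures on $L$ to the Lie infinity structures on $V$ with $\ell_1=d$.
\item The structure is cartesian if and only if $\ell_2$ vanishes whenever both arguments have positive degree, and each $\ell_k$, $k\ge3$, vanishes whenever one argument has positive degree.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Proposition~\ref{p:gray}, a 0-cell $J_2$ is a chain map $\ell_2:V^{\otimes2}\to V$. This is \eqref{e:Linf} for $k=2$. Let $k\ge3$, and suppose that $J_2,\dots,J_{k-1}$ have been matched with $\ell_2,\dots,\ell_{k-1}$. By \eqref{e:paste}, or directly if $k=3$,
\[
T_k-S_k=\sum_I\epsilon_I\;\ell_{k-|I|+1}\circ_I\ell_{|I|}\in\End_k(V)_{k-3}.
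\]
The $(k-2)$-cells with source $S_k$ are the cells $1_{S_k}+\ell_k$, where $\ell_k$ is any $k$-linear map of degree $k-2$. Such a cell has target $S_k+\partial\ell_k$. So the cells $S_k\to T_k$ correspond bijectively to the solutions of \eqref{e:Linf}. The antisymmetry requirements on the two sides are the same.

(b) The condition says that all $\ell_k$, $k\geq2$, are thin. It is necessary by Proposition~\ref{p:cart}.

For sufficiency, we show that a composite $\phi\circ_I\psi$ of thin maps is thin. Suppose first that both have degree 0, and take two arguments of positive degree. Either both enter $\psi$, or $\phi$ receives two inputs of positive degree. Next take a single argument of positive degree. If $|\phi|>0$, then $\phi$ receives an input of positive degree. If $|\phi|=0<|\psi|$, then either the argument enters $\psi$, or $\phi$ receives two inputs of positive degree. In each case the result is zero.

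By \eqref{e:Linf}, the arrow parts of the iterated sources and targets of $J_k$ are linear combinations of composites of the $\ell_j$, $j\ge2$. They are therefore thin, and Proposition~\ref{p:cart} applies.
\end{proof}

\begin{rem}
For $n\le2$ the condition in (b) holds for degree reasons, and we recover the correspondence of \cite{BC04}. For $n=3$ it says that $\ell_2$ vanishes on $V_1\times V_1$ and $\ell_3$ vanishes in total degree~1. The coherence law of \cite{KMP11} and the law $S_5=T_5$ are both equivalent to \eqref{e:Linf} for $k=5$. Hence cartesian Lie 3-algebras are the Lie 3-algebras of \cite{KMP11}.

The two operations lost there now have a categorical meaning. For 1-cells $f,g$, the element $\ell_2(\vec f,\vec g)$ is the arrow part of the 2-cell that compares the two ways of bracketing $f$ with $g$. The element $\ell_3(\vec f,y,z)$ is the arrow part of the 2-cell that fills the naturality square of the Jacobiator.

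Strict Lie $n$-algebras are the $n$-term differential graded Lie algebras with $[V_{>0},V_{>0}]=0$. These are the crossed complexes of Lie algebras of that length \cite[Proposition~3.1.4]{Kap15}.
\end{rem}

Definition~\ref{d:main} omits no coherence law and has no superfluous cell. To make this precise, let $\cT$ be the free operad on antisymmetric generators $\ell_k$, $k\geq2$, with differential \eqref{e:Linf}. Call the cells of $\GG(\cT(k))$ \emph{formal cells} in $k$ variables. They can be evaluated in $\cE_k(L)$ for every Gray Lie $n$-algebra $L$.

\begin{prop}
Any two parallel formal $m$-cells, $m\ge1$, are joined by a formal $(m+1)$-cell. In particular, they have equal values in every Gray Lie $(m+1)$-algebra. For $k\geq4$, the difference of two parallel formal $(k-3)$-cells in $k$ variables is a multiple of $T_k-S_k$, and no formal cell built without $J_k$ joins $S_k$ to $T_k$.
\end{prop}

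\begin{proof}
The Lie operad is Koszul \cite{GK94}, so the homology of $\cT$ is concentrated in degree~0. The difference of two parallel $m$-cells is an $m$-cycle, hence a boundary. A tree with $k$ leaves and $v$ vertices has degree $k-1-v$, so $\cT(k)_{k-2}=K\ell_k$. Therefore the cycles of degree $k-3$ are the multiples of $\partial\ell_k=T_k-S_k\neq0$, and $\ell_k$ is the only primitive of $T_k-S_k$.
\end{proof}

\section{Cartesian Lie $n$-algebras up to equivalence}\label{s:equiv}

From now on we identify the two sides of Theorem~\ref{t:A}. Two Lie infinity algebras are \emph{equivalent} if there is an $L_\infty$-quasi-isomorphism between them. A \emph{minimal model} of $V$ is an equivalent structure on $H(V)$ with $\ell_1=0$. Minimal models exist and are unique up to $L_\infty$-isomorphism \cite[Section~10.4]{LV12}. We call a Lie infinity algebra \emph{affine} if each of its brackets vanishes whenever two arguments have positive degree.

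\begin{thm}\label{t:B}
For an $n$-term Lie infinity algebra $V$, the following are equivalent:
\begin{enumerate}[(a)]
\item $V$ is equivalent to a cartesian Lie $n$-algebra;
\item $V$ is equivalent to a strict Lie $n$-algebra;
\item $V$ has an affine minimal model.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:C}
Let $V$ be an $n$-term Lie infinity algebra with finite-dimensional homology, and let $\lev$ be a Levi subalgebra of $H_0(V)$.
\begin{enumerate}[(a)]
\item $V$ is equivalent to a finite-dimensional cartesian Lie $n$-algebra if and only if it has an affine minimal model in which every $\ell_k$, $k\ge3$, vanishes whenever one argument lies in $\lev$ and another has positive degree.
\item $V$ is equivalent to a finite-dimensional strict Lie $n$-algebra if and only if it has an affine minimal model in which every $\ell_k$, $k\ge3$, vanishes whenever one argument lies in $\lev$.
\end{enumerate}
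\end{thm}

\begin{cor}\label{c:three}
A 3-term Lie infinity algebra $V$ is equivalent to a Lie 3-algebra in the sense of \cite{KMP11} if and only if the induced bracket $H_1(V)\times H_1(V)\to H_2(V)$ is zero. In that case, if $H(V)$ is finite-dimensional, the Lie 3-algebra can be chosen finite-dimensional.
\end{cor}

Necessity of the conditions follows from homotopy transfer. For sufficiency, we view an affine minimal model as an extension of $H_0$ by a representation up to homotopy. We then remove its higher components one at a time by enlarging the underlying complex.

\subsection{Cartesian algebra -- affine minimal model}

We use the homotopy transfer theorem \cite[Section~10.3]{LV12} in the following form. Let $(i,p,h)$ be a contraction of the complex of a Lie infinity algebra $W$ onto a complex $W'$. Thus $i$ and $p$ are chain maps, $pi=1$, $1-ip=dh+hd$, and
\begin{equation}\label{e:side}
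hh=0,\qquad hi=0,\qquad ph=0.
\end{equation}
Then $W'$ carries an equivalent Lie infinity structure. Its $k$-th bracket, $k\geq2$, is a signed sum over rooted trees with $k$ leaves. The vertices are labelled by brackets of arity at least 2, the leaves by $i$, the inner edges by $h$, and the root by $p$. Degrees never decrease towards the root, and inner edges carry elements of positive degree.

\begin{lem}\label{l:nec}
Every minimal model obtained by transfer from a cartesian Lie $n$-algebra $W$ is affine. If $W$ is finite-dimensional, it has a minimal model as in Theorem~\ref{t:C}(a). If it is also strict, it has one as in Theorem~\ref{t:C}(b).
\end{lem}

\begin{proof}
The paths from two leaves of positive degree meet at a vertex with two inputs of positive degree, so such a tree contributes zero. This proves the first claim.

Let $W$ be finite-dimensional and $\g=H_0(W)$. First contract $W$ onto $W'=\g\oplus M$, where $M_1=\ker(d|_{W_1})$ and $M_j=W_j$ for $j\ge2$, with $h$ nonzero only on $W_0$. In a nonzero tree, the subtree feeding an inner edge has output of degree 0, so it is $\ell_2$ applied to two leaves of degree~0. The vertex that receives this edge has an input of positive degree. It is therefore $\ell_2$, and its other input is a leaf of degree~0. So trees with an inner edge contribute only on arguments of degree 0, and $W'$ is again cartesian. By \eqref{e:Linf} for $k=2,3$, its bracket makes $M$ a complex of $\g$-modules.

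By Weyl's theorem, $M$ has an $\lev$-equivariant contraction onto its homology. Extend it to $W'$ by $h=0$ on $\g$. Consider a nonzero tree with $k\ge3$ leaves, one of which is an element $v$ of positive degree. Every vertex on the path from $v$ to the root is $\ell_2$, and its other input is a leaf in $\g$. The tree thus contributes
\[
\pm\,p\,\ad_{x_1}h\,\ad_{x_2}h\cdots h\,\ad_{x_{k-1}}i\,v .
\]
If some $x_j$ lies in $\lev$, then $\ad_{x_j}$ commutes with the contraction, and the term vanishes by \eqref{e:side}.

Finally let $W$ be strict and finite-dimensional. By Levi's theorem, $\lev$ lifts to a subalgebra of $W_0$. Choose an $\lev$-equivariant contraction of $W$ onto $H(W)$ such that $i$ extends this lift. All trees are binary. In a tree with at least three leaves, a leaf $x\in\lev$ produces a factor $h\ad_xi$, $h\ad_xh$ or $p\ad_xh$. Each of these vanishes by \eqref{e:side}.
\end{proof}

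\subsection{Affine minimal model -- representation up to homotopy}

Let $\g$ be a Lie algebra. Let $(C,\Delta,d_C)$ be its Chevalley--Eilenberg coalgebra $S^c(\g[1])$, which has $\Lambda^j\g$ in degree $j$. All graded spaces below are bounded.

A \emph{cochain} from $P$ to $P'$ is a homogeneous linear map $f:C\otimes P\to P'$. Its restriction $f_j$ to $\Lambda^j\g\otimes P$ is its component of \emph{order} $j$. Cochains form a differential graded category, with
\[
gf=g\circ(1\otimes f)\circ(\Delta\otimes1),\qquad\delta f=-(-1)^{|f|}f\circ(d_C\otimes1).
\]
A \emph{representation up to homotopy} is a graded space $P$ with a cochain $\rho$ from $P$ to $P$, of degree $-1$, such that $\delta\rho+\rho\rho=0$. We simply say \emph{representation}, and keep the word \emph{module} for ordinary $\g$-modules. The component $\rho_j$ maps $\Lambda^j\g\otimes P_i$ to $P_{i+j-1}$.

The representation is \emph{minimal} if $\rho_0=0$; each $P_i$ is then a module. It is \emph{strict} if $\rho_j=0$ for $j\ge2$; up to suspension signs, it is then a complex of modules. Cochains between representations carry the differential
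\[
Df=\delta f+\rho'f-(-1)^{|f|}f\rho .
\]
A \emph{morphism} is a cycle of degree 0. It is a \emph{quasi-isomorphism} if the chain map $f_0$ is one.

A cycle $\xi$ of degree $-1$ from $A$ to $P$ defines a representation $P\oplus_\xi A$, with structure cochain $\left(\begin{smallmatrix}\rho_P&\xi\\0&\rho_A\end{smallmatrix}\right)$. Let $f:P\to P'$ be a quasi-isomorphism and $\zeta$ a cochain of degree 0 from $A$ to $P'$. Matrix multiplication and the five lemma show that
\begin{equation}\label{e:block}
\begin{pmatrix}f&\zeta\\0&1\end{pmatrix}:P\oplus_\xi A\longrightarrow P'\oplus_{\xi'}A,\qquad \xi'=f\xi-D\zeta,
\end{equation}
is a quasi-isomorphism.

Now let $P$ be concentrated in degrees $1,\dots,n$. Let $c$ be a cochain of degree $-1$ from the trivial module $K$, placed in degree 0, to $P$. Put $V=\g\oplus P[-1]$. Define a coderivation $Q$ of $S^c(V[1])=C\otimes S^c(P)$ by its corestriction to $V[1]$. On $C\otimes1$ this is the corestriction of $d_C$ plus $c$. On $C\otimes P$ it is $\rho$, and on $C\otimes S^{\ge2}P$ it is zero. The corresponding brackets are those of $\g$, together with
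\[
\ell_j(x_1,\dots,x_j)=\pm c_j(x_1,\dots,x_j),\qquad\ell_{j+1}(x_1,\dots,x_j,v)=\pm\rho_j(x_1,\dots,x_j)v ,
\]
for $x_i\in\g$ and $v\in P[-1]$. For $j=2$ the term $\pm c_2$ is added to the bracket of $\g$.

\begin{lem}\label{l:ext}
\begin{enumerate}[(a)]
\item These brackets define an $n$-term Lie infinity algebra $\g\ltimes_cP$ if and only if $\rho$ is a representation and $Dc=0$.
\item Every affine minimal $n$-term algebra is of this form, with $P$ minimal and concentrated in degrees $2,\dots,n$.
\item If $f:P\to P'$ is a quasi-isomorphism of representations in degrees $1,\dots,n$, and $c'=fc-D\zeta$, then $\g\ltimes_cP$ and $\g\ltimes_{c'}P'$ are equivalent.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The coderivation $Q$ preserves $C\otimes S^{\ge2}P$, and the projection to $V[1]$ factors through the quotient $C\otimes(P\oplus K)$. On this quotient $Q$ induces $d_C\otimes1+(1\otimes\hat\rho)(\Delta\otimes1)$, where $\hat\rho=\left(\begin{smallmatrix}\rho&c\\0&0\end{smallmatrix}\right)$. So the corestriction of $Q^2$ vanishes if and only if $\delta\hat\rho+\hat\rho\hat\rho=0$.

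(b) Take $\g=V_0$ and $P=V_{>0}[1]$, and apply (a).

(c) Let $F$ be the coalgebra morphism with the following corestriction. On $C\otimes1$ it is the projection to $\g[1]$ plus $\zeta$; note that $\zeta_0=0$ for degree reasons. On $C\otimes P$ it is $f$, and on $C\otimes S^{\ge2}P$ it is zero. Then $F$ maps $C\otimes S^{\ge2}P$ to $C\otimes S^{\ge2}P'$. On the quotients it induces $(1\otimes\hat f)(\Delta\otimes1)$, where $\hat f$ is the morphism \eqref{e:block} for $A=K$. Hence $Q'F-FQ$ has zero corestriction, and $F$ is an $L_\infty$-morphism. Its linear part is $f_0$ on the subcomplex $P$ and the identity on the quotient $\g[1]$, so it is a quasi-isomorphism.
\end{proof}

\subsection{Cocycle -- larger module}

We treat two settings at once.
\begin{itemize}
\item In the \emph{general setting}, $\g$ and all modules are arbitrary, and we put $\lev=0$.
\item In the \emph{finite setting}, $\g$ is finite-dimensional with Levi decomposition $\lev\ltimes\rad$. The given modules and representations are finite-dimensional, and those we construct must be so too.
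\end{itemize}
A cochain is \emph{horizontal} if it vanishes whenever one of its arguments from $\g$ lies in $\lev$. Products of horizontal cochains are horizontal. A representation is horizontal if all $\rho_j$ with $j\ge2$ are. In the general setting these conditions are empty.

In the finite setting, Lemma~\ref{l:eff} below is in substance Hochschild's effaceability theorem \cite{Hoc54}. For solvable $\g$, Lemma~\ref{l:ess} is also known \cite{Dah84}. We prove the versions that we need.

\begin{lem}\label{l:ess}
Let $\g=\lev\ltimes\rad$ be finite-dimensional. Let $X$ be a finitely generated module on which $\lev$ acts locally finitely. If $X$ has a finite-dimensional submodule $E$ that meets every nonzero submodule nontrivially, then $X$ is finite-dimensional.
\end{lem}

\begin{proof}
The ideal $\nil=[\g,\rad]$ is nilpotent and annihilates every simple finite-dimensional module \cite[\S5.3]{Bou}. Put $U=U(\g)$ and $\cI=U\nil=\nil U$. Some power of $\cI$ annihilates $E$.

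Let $\nil=\nil^1\supset\nil^2\supset\cdots$ be the lower central series. The finite-dimensional Lie subalgebra $\g\oplus\bigoplus_{i\ge1}\nil^it^i$ of $U[t]$ generates the Rees algebra $\bigoplus_{i\geq0}\cI^it^i$, which is therefore Noetherian. So the submodule $\bigoplus(E\cap\cI^iX)t^i$ of $\bigoplus\cI^iX\,t^i$ is finitely generated, say in degrees at most $e$. For large $N$ we get $E\cap\cI^NX\subset\cI^{N-e}E=0$, and hence $\cI^NX=0$.

Let $X_i$ be the submodule annihilated by $\cI^i$. Each $x\in\rad$ acts on $X_1$ as a module endomorphism, because $[\g,x]\subset\nil$. Let $\varphi\in\End(X_1)$ be the characteristic polynomial of $x|_E$, evaluated at this endomorphism. Since $X_1$ is Noetherian, $\ker\varphi^m\cap\im\varphi^m=0$ for large $m$. Since $\varphi$ kills $E\cap X_1$, the submodule $\im\varphi^m$ meets $E$ trivially. So $\varphi^m=0$.

Thus $U(\rad)$ acts on $X_1$ through a commutative algebra generated by finitely many algebraic elements, and this algebra is finite-dimensional. Moreover $X_1=U(\rad)X'$ for a finite-dimensional $\lev$-stable generating subspace $X'$. So $X_1$ is finite-dimensional. The map $X_{i+1}\to\Hom(\nil,X_i)$ given by the action has kernel $X_1$. By induction $X=X_N$ is finite-dimensional.
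\end{proof}

\begin{lem}\label{l:eff}
In either setting, let $A,E$ be modules. Let $\xi$ be a horizontal Chevalley--Eilenberg $j$-cocycle with values in $\Hom(A,E)$, $j\ge1$. Then there is a module $X\supset E$ such that $\xi$ is the coboundary of a horizontal cochain with values in $\Hom(A,X)$.
\end{lem}

\begin{proof}
By Cartan's formula $\xi$ is $\lev$-invariant, so it is a cocycle relative to $\lev$. Let $Y$ be the injective hull of $E$ over $U(\g)$. The relative cochain complex with values in $\Hom(A,Y)$ is $\Hom_\g(R_\bullet,Y)$, where
\[
R_i=U(\g)\otimes_{U(\lev)}\bigl(\Lambda^i(\g/\lev)\otimes A\bigr)
\]
is the standard resolution of $A$ \cite[Chapter~I, \S2]{BW00}. As $Y$ is injective, this complex is exact in positive degrees. So $\xi$ is the coboundary of an $\lev$-equivariant map $\zeta:\Lambda^{j-1}(\g/\lev)\otimes A\to Y$.

Let $X\subset Y$ be generated by $E$ and the image of $\zeta$. In the finite setting, $X$ is generated by a finite-dimensional $\lev$-stable subspace, so $\lev$ acts on it locally finitely. It is finite-dimensional by Lemma~\ref{l:ess}.
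\end{proof}

\begin{lem}\label{l:low}
In either setting, let $A$ be a module placed in degree $a$, and let $r\ge1$. Let $E$ be a strict representation concentrated in degrees $a+r-1,\dots,n$. Let $\xi$ be a horizontal cycle of degree $-1$ from $A$ to $E$. Then there are a strict representation $E'$ in the same range of degrees, a quasi-isomorphism $\iota:E\to E'$ of order 0, and a horizontal cochain $\zeta$, such that $\iota\xi-D\zeta$ is horizontal and has no component of order greater than $r$.
\end{lem}

\begin{proof}
Since $A$ and $E$ are strict, $D$ is the sum of two operators. One is induced by the differential $d$ of $E$ and preserves the order. The other raises the order by one and is, up to sign, the Chevalley--Eilenberg differential.

Let $j$ be the highest order occurring in $\xi$, and suppose $j>r$. Then $\xi_j$ is a horizontal cocycle with values in $\Hom(A,E_i)$, where $i=a+j-1\le n$. Choose $X\supset E_i$ as in Lemma~\ref{l:eff}. Define a complex of modules $E'$ by
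\[
E'_i=X,\qquad E'_{i-1}=(X\oplus E_{i-1})/\{(e,-de):e\in E_i\},
\]
with the other terms unchanged and the induced differentials. Since $i-1\ge a+r-1$, it lies in the required range of degrees. The natural map $\iota:E\to E'$ is injective, and its cokernel is the acyclic complex $X/E_i\xrightarrow{\ \mathrm{id}\ }X/E_i$.

By the choice of $X$, there is a horizontal cochain $\zeta$ of order $j-1$ such that $D\zeta$ is the sum of $\iota\xi_j$ and a horizontal term of order $j-1$. So $\iota\xi-D\zeta$ is a horizontal cycle whose components have order less than $j$. Repeat this step until no order exceeds $r$.
\end{proof}

\subsection{Representation up to homotopy -- complex of modules}

\begin{lem}\label{l:rect}
In either setting, let $P$ be a horizontal minimal representation in degrees $a,\dots,n$. Then there is a horizontal quasi-isomorphism from $P$ to a strict representation in degrees $a,\dots,n$.
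\end{lem}

\begin{proof}
We use descending induction on $a$. For $a=n$, the representation $P$ is already strict. For $a<n$, minimality shows that $P=P_{>a}\oplus_\xi P_a$. The cycle $\xi$ consists of the restrictions of the $\rho_j$, $j\ge2$, to $P_a$, so it is horizontal.

By induction there is a horizontal quasi-isomorphism $f:P_{>a}\to E$, with $E$ strict in degrees $a+1,\dots,n$. Apply Lemma~\ref{l:low} to $f\xi$, with $A=P_a$ and $r=1$. The cycle $\xi'=\iota f\xi-D\zeta$ has components of order at most 1, so $E'\oplus_{\xi'}P_a$ is strict. The map \eqref{e:block}, formed with $\iota f$ and $\zeta$, is the required quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
The implication (b)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(c) follows from Lemma~\ref{l:nec}.

Assume (c), and work in the general setting. By Lemma~\ref{l:ext}(b), the affine minimal model is $\g\ltimes_cP$, with $P$ minimal in degrees $2,\dots,n$. Lemma~\ref{l:rect} gives a quasi-isomorphism $f:P\to M$, with $M$ strict in degrees $2,\dots,n$. By Lemma~\ref{l:ext}(c), $V$ is equivalent to
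\[
W=\g\ltimes_{fc}M .
\]
Here $W_0=\g$, the bracket $\ell_2$ vanishes on $W_{>0}\times W_{>0}$, and the higher brackets are nonzero only on $\g$. So $W$ is cartesian.

Now apply Lemma~\ref{l:low} to $fc$, with $A=K$, $a=0$ and $r=2$. We obtain a strict $M'$ in degrees $1,\dots,n$ and a cycle $c'=\iota fc-D\zeta$ with components of order at most 2. By Lemma~\ref{l:ext}(c), $W$ is equivalent to $W'=\g\ltimes_{c'}M'$. In $W'$ all $\ell_k$ with $k\ge3$ vanish, and so does the bracket of any two elements of positive degree. So $W'$ is a strict Lie $n$-algebra, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
Necessity is Lemma~\ref{l:nec}. For sufficiency, repeat the preceding proof in the finite setting. The condition in (a) says that $P$ is horizontal. So Lemma~\ref{l:rect} applies, and $W$ is finite-dimensional. The condition in (b) says that $c$ is horizontal as well. Then $fc$ is horizontal, Lemma~\ref{l:low} applies, and $W'$ is finite-dimensional.
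\end{proof}

\begin{proof}[Proof of Corollary \ref{c:three}]
In a minimal 3-term algebra, the only bracket with two arguments of positive degree is $\ell_2:H_1\times H_1\to H_2$. Its vanishing does not depend on the minimal model. So the first claim follows from Theorem~\ref{t:B}.

For the second, write a minimal model as $\g\ltimes_cP$ with $P=P_2\oplus P_3$. The only higher component of $\rho$ is $\rho_2$, which is a 2-cocycle with values in $E=\Hom(P_2,P_3)$. It defines an abelian extension of $\g$ by $E$. By the theorems of Levi and Weyl, $\lev$ lifts to a subalgebra of this extension, and the lift extends to an $\lev$-equivariant linear section over $\g$. The cocycle of this section is horizontal and cohomologous to $\rho_2$. By \eqref{e:block} and Lemma~\ref{l:ext}(c), we may therefore assume that $P$ is horizontal. Now apply Theorem~\ref{t:C}(a).
\end{proof}

\section{Discussion}\label{s:disc}

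\subsection{The first obstructions}

When the homology has a gap above degree 0, the criterion of Theorem~\ref{t:B} becomes explicit. The case $r=1$ below involves no gap and covers all algebras with $n\le4$.

\begin{prop}\label{p:obs}
Let $V$ be an $n$-term Lie infinity algebra with homology $H$, and let $r\geq1$. Suppose that $H_i=0$ for $0<i<r$.
\begin{enumerate}[(a)]
\item If $n\le2r$, then $V$ is equivalent to a cartesian Lie $n$-algebra.
\item If $n=2r+1$, this holds if and only if $[H_r,H_r]=0$.
\item If $n=2r+2$, it holds if and only if $[H_r,H_r]=[H_r,H_{r+1}]=0$ and the class
\[
[\theta]\in H^1\bigl(H_0,\Hom(\Lambda^2H_r,H_{2r+1})\bigr),\qquad\theta(x)(a,b)=\ell_3(x,a,b),
\]
vanishes. Here $\ell_3$ is taken in any minimal model, and $\Lambda^2$ is the graded exterior square.
\end{enumerate}
\end{prop}

\begin{proof}
In a minimal model, a bracket $\ell_k$ with two arguments of positive degree has values in degree at least $2r+k-2$. With Theorem~\ref{t:B} this gives (a) and (b). It also shows that the three brackets listed in (c) are the only ones to consider there.

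Suppose that the two binary brackets vanish. Then \eqref{e:Linf} for $k=4$, evaluated on $(x,y,a,b)$, says that $\theta$ is a cocycle. Let $f$ be an isomorphism of minimal models; we may assume $f_1=\mathrm{id}$. In its defining equation on $(x,a,b)$, the terms of the form $\ell_2(f_2(x,a),b)$ and $f_2(\ell_2(a,b),x)$ vanish. The remaining terms say that the two cocycles differ, up to sign, by the coboundary of $f_2|_{H_r\times H_r}$. Every map $\Lambda^2H_r\to H_{2r+1}$ occurs in this way, by transport of structure. So an affine minimal model exists if and only if $[\theta]=0$.
\end{proof}

\subsection{Sharpness}

In the following examples, brackets that are not listed and not forced by antisymmetry are zero.

\begin{ex}
Let $V_1=Ka$, $V_2=Kb$ and $\ell_2(a,a)=b$. This is a Gray Lie 3-algebra. By Theorem~\ref{t:B} it is not equivalent to a cartesian Lie $n$-algebra for any $n$. So for $n\ge3$, Theorem~\ref{t:A}(a) has no cartesian analogue, even up to equivalence.
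\end{ex}

\begin{ex}
Let $V_0=\langle x,y\rangle$, $V_1=Ka$, $V_2=Kb$ and $\ell_3(x,y,a)=b$. Since $\ell_1=\ell_2=0$, every $L_\infty$-isomorphic structure also has $\ell_3\neq0$ in total degree 1, and so is excluded in \cite{KMP11}. Nevertheless $V$ is equivalent to the strict Lie 3-algebra
\[
\langle x,y\rangle\oplus\langle a,a'\rangle\oplus\langle u,b\rangle,\qquad du=a',\quad[x,a]=a',\quad[y,u]=b .
\]
Indeed, transfer with $h(a')=u$ gives $\ell_2=0$ and $\ell_3(x,y,a)=\pm b$. So the enlargement of the complex in Corollary~\ref{c:three} cannot be avoided.
\end{ex}

\begin{ex}
Let $V_0=Kx$, $V_1=Ka$, $V_3=Ke$ and $\ell_3(x,a,a)=e$. All binary brackets vanish, but $[\theta]\ne0$. So for $n\geq4$ the bracket on homology no longer decides whether a cartesian model exists.
\end{ex}

\begin{ex}
Let $V_0=\g=\mathfrak{sl}_2$ with its Lie bracket, and let $V_1=Ka$ and $V_3=Ke$. Choose $0\neq\omega\in\Lambda^3\g^*$ and put $\ell_4(x,y,z,a)=\omega(x,y,z)e$. This algebra is affine and minimal, so it is equivalent to a cartesian Lie 4-algebra. We claim that it is not equivalent to a finite-dimensional one.

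Otherwise, by Theorem~\ref{t:C}(a), it would have a minimal model $V'$ whose only brackets are that of $\g$ and $\ell_3(x,y,z)=\tau\,\omega(x,y,z)a$, for some $\tau\in K$. The inclusion $\Lambda(\omega)\subset\Lambda\g^*$ is a quasi-isomorphism. So the Chevalley--Eilenberg cohomology of either algebra is computed by $\Lambda(\omega)\otimes K[\alpha,\beta]$, with $|\alpha|=2$ and $|\beta|=4$.

For $V$ we have $d\alpha=0$ and $d\beta=\pm\omega\alpha$, so $H^3\ne0$ and $H^5=0$. For $V'$ we have $d\alpha=\pm\tau\omega$ and $d\beta=0$, so $H^3=0$ if $\tau\ne0$, and $H^5\ne0$ if $\tau=0$. This is a contradiction. The finite-dimensional part of Corollary~\ref{c:three} therefore does not extend to $n=4$.
\end{ex}

As in \cite{KMP11}, our comparison concerns the algebras themselves, and antisymmetry is kept strict. We have not constructed a higher category of Gray Lie $n$-algebras extending the 2-category of \cite{BC04}, nor treated the weak antisymmetry of \cite{Roy07,Deh17}.

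\begin{thebibliography}{KMP11}

\bibitem[AC12]{AC12} C.~Arias Abad and M.~Crainic, \emph{Representations up to homotopy of Lie algebroids}, J. Reine Angew. Math. 663 (2012), 91--126.

\bibitem[AL20]{AL20} D.~Ara and M.~Lucas, \emph{The folk model category structure on strict $\omega$-categories is monoidal}, Theory Appl. Categ. 35 (2020); arXiv:1909.13564.

\bibitem[AM20]{AM20} D.~Ara and G.~Maltsiniotis, \emph{Joint et tranches pour les $\infty$-cat\'egories strictes}, M\'em. Soc. Math. Fr. 165 (2020).

\bibitem[Ara13]{Ara13} D.~Ara, \emph{Sur les types d'homotopie mod\'elis\'es par les $\infty$-groupo\"ides stricts}, Theory Appl. Categ. 28 (2013); arXiv:1206.2945.

\bibitem[BC04]{BC04} J.~C.~Baez and A.~S.~Crans, \emph{Higher-dimensional algebra VI: Lie 2-algebras}, Theory Appl. Categ. 12 (2004), 492--538.

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Lie Groups and Lie Algebras}, Chapter~I.

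\bibitem[BW00]{BW00} A.~Borel and N.~Wallach, \emph{Continuous Cohomology, Discrete Subgroups, and Representations of Reductive Groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[Dah84]{Dah84} R.~P.~Dahlberg, \emph{Injective hulls of Lie modules}, J. Algebra 87 (1984), 458--471.

\bibitem[Deh17]{Deh17} M.~Dehling, \emph{On weak Lie 3-algebras}, arXiv:1710.11104.

\bibitem[GK94]{GK94} V.~Ginzburg and M.~Kapranov, \emph{Koszul duality for operads}, Duke Math. J. 76 (1994), 203--272.

\bibitem[Hoc54]{Hoc54} G.~Hochschild, \emph{Cohomology classes of finite type and finite dimensional kernels for Lie algebras}, Amer. J. Math. 76 (1954), 763--778.

\bibitem[Kap15]{Kap15} M.~Kapranov, \emph{Membranes and higher groupoids}, arXiv:1502.06166.

\bibitem[Khu13]{Khu13} D.~Khudaverdyan, \emph{Higher Lie and Leibniz algebras}, PhD thesis, University of Luxembourg, 2013; arXiv:1501.01925.

\bibitem[KMP11]{KMP11} D.~Khudaverdyan, A.~Mandal and N.~Poncin, \emph{Higher categorified algebras versus bounded homotopy algebras}, Theory Appl. Categ. 25 (2011), 251--275.

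\bibitem[LM95]{LM95} T.~Lada and M.~Markl, \emph{Strongly homotopy Lie algebras}, Comm. Algebra 23 (1995), 2147--2161.

\bibitem[LS93]{LS93} T.~Lada and J.~Stasheff, \emph{Introduction to sh Lie algebras for physicists}, Internat. J. Theoret. Phys. 32 (1993), 1087--1103.

\bibitem[LV12]{LV12} J.-L.~Loday and B.~Vallette, \emph{Algebraic Operads}, Springer, 2012.

\bibitem[Roy07]{Roy07} D.~Roytenberg, \emph{On weak Lie 2-algebras}, arXiv:0712.3461.

\bibitem[Ste04]{Ste04} R.~Steiner, \emph{Omega-categories and chain complexes}, Homology Homotopy Appl. 6 (2004), 175--200.

\bibitem[Str04]{Str04} R.~Street, \emph{Categorical and combinatorial aspects of descent theory}, Appl. Categ. Structures 12 (2004), 537--576.

\bibitem[SZ11]{SZ11} Y.~Sheng and C.~Zhu, \emph{Semidirect products of representations up to homotopy}, Pacific J. Math. 249 (2011); arXiv:0910.2147.

\bibitem[Wag06]{Wag06} F.~Wagemann, \emph{On Lie algebra crossed modules}, Comm. Algebra 34 (2006), 1699--1722.

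\end{thebibliography}

\end{document}
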